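\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\tors}{\mathrm{tors}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prps}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\numberwithin{equation}{section}

\title{The BCOV invariant is not a derived invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two derived equivalent smooth projective fourfolds with trivial canonical bundle whose BCOV invariants differ by a factor of $16$. They are dual abelian fibrations over an elliptic curve, and they yield counterexamples to the derived invariance of the BCOV invariant in dimension four and in every dimension at least six. We deduce this from a formula, in terms of Tate cohomology, for the ratio of the BCOV invariants of two such fibrations. We also show that whenever this formula applies, the discrepancy is accounted for exactly by the torsion in integral cohomology.
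\end{abstract}

\maketitle

\section{Introduction}

By a Calabi--Yau manifold we mean a connected smooth complex projective variety $X$ with trivial canonical bundle. We write $D(X)$ for its bounded coherent derived category. In their work on mirror symmetry in genus one, Bershadsky, Cecotti, Ooguri and Vafa attached to a K\"ahler form $\omega$ on $X$ the following spectral quantity:

\begin{defn}[\cite{BCOV}]\label{defn-torsion}
The \emph{BCOV torsion} of $(X,\omega)$ is
$$\mathcal{T}(X,\omega)=\prod_{p,q}\bigl(\det{}'\Delta^{p,q}\bigr)^{(-1)^{p+q}pq},$$
where $\det'\Delta^{p,q}$ is the zeta-regularised product of the non-zero eigenvalues of the Dolbeault Laplacian on $(p,q)$-forms.
\end{defn}

The dependence on $\omega$ can be removed by two correction factors. One is built from the top Chern form and the other from the covolumes of the lattices $H^k(X,\Z)/\tors$. The result is the \emph{BCOV invariant} $\tau(X)\in\R_{>0}$. It was defined for threefolds by Fang, Lu and Yoshikawa \cite{FLY}, and for all compact K\"ahler manifolds with trivial canonical bundle by Eriksson, Freixas i Montplet and Mourougane \cite{EFM}. Building on \cite{Zhang}, and after earlier work of Maillot and R\"ossler on threefolds \cite{MR}, Fu and Zhang proved:

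\begin{theorem*}[\cite{FZ}]
Birational Calabi--Yau manifolds have equal BCOV invariants.
\end{theorem*}

There is a categorical reason to expect this. The number $\tau(X)$ is meant to encode the genus one part of the B-model of $X$, and homological mirror symmetry \cite{Kontsevich} suggests that the B-model depends only on $D(X)$. Birational Calabi--Yau threefolds are indeed derived equivalent \cite{Bridgeland}. Moreover, Costello has defined a B-model partition function directly from the category \cite{Costello}. The resulting invariants are Morita invariant \cite{AT}, and for threefolds they satisfy the holomorphic anomaly equation \cite{ShenTu}. This leads to the following:

\smallskip
\emph{Problem:\; Do derived equivalent Calabi--Yau manifolds have equal BCOV invariants?}
\smallskip

In this paper we show that they need not. Let $G=(\Z/2)^2$, let $I\subset\Z[G]$ be the augmentation ideal and let $J=\Hom(I,\Z)$. Take any two elliptic curves $E$ and $F$, and let $G$ act on $F$ as the group of translations by $2$-torsion points.

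\begin{theorem*}[Theorem \ref{theorem-main}]
The quotients
$$X=\bigl((E\otimes_\Z I)\times F\bigr)/G \quad\text{ and }\quad Y=\bigl((E\otimes_\Z J)\times F\bigr)/G$$
are Calabi--Yau fourfolds with the same Hodge numbers. We have
$$D(X)\simeq D(Y)\quad\text{ and }\quad \tau(X)=16\,\tau(Y).$$
\end{theorem*}

As the Hodge numbers agree, no renormalisation of $\tau$ by a function of the Hodge numbers is a derived invariant either. Taking products gives counterexamples in every dimension $n\geq 6$ (Corollary \ref{cor-products}).

The varieties $X$ and $Y$ are dual abelian schemes over $C=F/G$, so the equivalence is a relative Fourier--Mukai transform. Dual abelian fibrations have been used in a similar role before: by Schnell, for the fundamental group \cite{Schnell}, and by Addington and Bragg, for Hodge numbers in positive characteristic \cite{AB}. In our case the analytic torsions of $X$ and $Y$ coincide, and the difference lies in the covolumes. The transform exchanges degrees $i$ and $6-i$ in the cohomology of the fibres, while the definition of $\tau$ weights each covolume by its degree.

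The effect of this exchange can be computed in some generality. For a lattice $N$ with an action of a finite abelian group $G$ put
\begin{equation}\label{eqn-c}
c(N)=\frac{|\Hh^0(G,N)|}{\bigl|\operatorname{Im}\bigl(H^2(G,N^G)\to H^2(G,N)\bigr)\bigr|}.
\end{equation}

\begin{theorem*}[Theorem \ref{theorem-ratio}]
Let $G$ be a finite group of translations of an elliptic curve $F$. Let it act on an abelian variety $A$ of dimension $m$, preserving the origin and a holomorphic volume form. Put $X=(A\times F)/G$ and $Y=(\hat A\times F)/G$. If both fibrations over $F/G$ are split (Definition \ref{defn-split}), then
$$\frac{\tau(X)}{\tau(Y)}=\prod_{i=0}^{2m}c\bigl(H^i(A,\Z)\bigr)^{2(-1)^i(i-m)}
\quad\text{ and }\quad \tau^\natural(X)=\tau^\natural(Y).$$
\end{theorem*}

Here $\tau^\natural$ is the modification
\begin{equation}\label{eqn-natural}
\tau^\natural(X)=\tau(X)\prod_k\bigl|H^k(X,\Z)_{\tors}\bigr|^{(-1)^{k+1}k}.
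\end{equation}
It amounts to dividing each covolume by the order of the corresponding torsion subgroup, a combination familiar from the Cheeger--M\"uller theorem \cite{Cheeger}, \cite{Muller}.

All our examples have infinite fundamental group and $h^{1,0}=1$. We do not settle the Problem for threefolds or for simply connected varieties, and we do not know whether $\tau^\natural$ is a derived invariant in general. If it is, then $\tau$ also fails to be one for threefolds. Namely, the derived equivalent threefolds of Hosono and Takagi \cite{HT} exchange a $\Z/2$ in $H_1$ for a $\Z/2$ in the Brauer group \cite{Addington}, and their BCOV invariants would again differ by a factor of $16$.

Section \ref{section-preliminaries} collects the known results we need. In Section \ref{section-dual} we prove the formula for the ratio. In Section \ref{section-example} we verify its hypothesis for the fourfolds above and evaluate it. In the Appendix we compute $\tau$ and $\tau^\natural$ for each of the two fourfolds separately.

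\section{Preliminaries}\label{section-preliminaries}

\emph{Notation:} A \emph{lattice} is a free abelian group $N$ of finite rank. We write $N^\vee$ for its dual and $N_\R$ for $N\otimes\R$. If $N_\R$ carries a Euclidean metric, then $\disc N$ is the determinant of the Gram matrix of a basis of $N$. Passing to an overlattice of index $s$ divides it by $s^2$. Tate cohomology is denoted by $\Hh^\bullet$.

\subsection{The BCOV invariant}\label{section-bcov}

Let $X$ be a Calabi--Yau manifold of dimension $n$ with a K\"ahler form $\omega$. Harmonic representatives and the Riemannian $L^2$ product make $H^k(X,\R)$ a Euclidean space. Put
\begin{equation}\label{eqn-B}
d_k(X)=\disc\bigl(H^k(X,\Z)/\tors\bigr),\qquad
\mathcal{B}(X,\omega)=\prod_{k=0}^{2n}d_k(X)^{(-1)^{k+1}k/2}.
\end{equation}
Since the Hodge star is an isometry, Poincar\'e duality gives
\begin{equation}\label{eqn-poincare}
d_k(X)\,d_{2n-k}(X)=1.
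\end{equation}

\begin{defn}[{\cite[Definition 5.7]{EFM}}]
The \emph{BCOV invariant} of $X$ is
$$\tau(X)=\frac{\mathcal{A}(X,\omega)}{\mathcal{B}(X,\omega)}\,\mathcal{T}(X,\omega).$$
\end{defn}

It is shown in \cite{EFM} that this does not depend on $\omega$. We only need one property of the factor $\mathcal{A}$. Its logarithm is the integral over $X$ of a function times the top Chern form of $(X,\omega)$, so $\mathcal{A}=1$ whenever that form vanishes identically.

The usual conventions rescale the $L^2$ product on $k$-forms by powers of $2$ and $\pi$ depending only on $n$ and $k$. This multiplies $\tau$ by a function of the Betti numbers. We only compare varieties with equal Betti numbers, so none of our ratios is affected.

\subsection{The relative Fourier--Mukai transform}

\begin{theorem}[{\cite[Theorem 1.1]{Mukai}}]\label{theorem-mukai}
Let $S$ be a smooth projective variety, let $X\to S$ be a projective abelian scheme and let $Y\to S$ be its dual. The normalised Poincar\'e bundle on $X\times_SY$ is the kernel of an equivalence $D(X)\simeq D(Y)$.
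\end{theorem}

\subsection{Tate cohomology}\label{section-tate}

Our reference here is \cite[Chapter VI]{Brown}. Let $G$ be a finite abelian group, $I\subset\Z[G]$ the augmentation ideal and $J=I^\vee$. Tensoring a $G$-lattice $N$ with the sequences
$$0\to I\to\Z[G]\to\Z\to0,\qquad 0\to\Z\to\Z[G]\to J\to0$$
gives isomorphisms
\begin{equation}\label{eqn-shift}
\Hh^k(G,I\otimes N)\simeq\Hh^{k-1}(G,N),\qquad
\Hh^k(G,J\otimes N)\simeq\Hh^{k+1}(G,N).
\end{equation}
They commute with the cup product by elements of $H^2(G,\Z)$, which is a group of order $|G|$. Tate duality says that the cup product
\begin{equation}\label{eqn-tate}
\Hh^2(G,\Z)\otimes\Hh^{-2}(G,\Z)\to\Hh^0(G,\Z)=\Z/|G|
\end{equation}
is a perfect pairing.

We denote by $P(N)\subset H^2(G,N)$ the image of $H^2(G,N^G)=H^2(G,\Z)\otimes N^G$. Equivalently, $P(N)$ is the image of the cup product
$$H^2(G,\Z)\otimes\Hh^0(G,N)\to H^2(G,N).$$
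Thus \eqref{eqn-c} reads $c(N)=|\Hh^0(G,N)|/|P(N)|$. It is immediate that
\begin{equation}\label{eqn-c-properties}
c(N\oplus N')=c(N)c(N'),\qquad c(\Z)=1,\qquad c(N)=1\ \text{ if }N^G=0.
\end{equation}

\section{Dual abelian fibrations over an elliptic curve}\label{section-dual}

Throughout this section $G$ is a finite group of translations of an elliptic curve $F$. We put $C=F/G$ and $\Pi=\pi_1(C)\simeq\Z^2$, so that $G=\Pi/\Pi_0$ with $\Pi_0=\pi_1(F)$. A $G$-lattice $N$ defines a local system on $C$, which we denote by the same letter, and $H^j(C,N)=H^j(\Pi,N)$. We give $C$ the flat K\"ahler metric of area $1$ and $F$ its pullback. Then $\disc H^j(C,\Z)=1$ for $j=0,1,2$.

\subsection{Local systems of lattices}

Let $N$ be a $G$-lattice with an invariant Euclidean metric on $N_\R$. Then
$$H^j(C,N_\R)=H^j(C,\R)\otimes N_\R^G$$
is a Euclidean space. Put
$$v_j(N)=\disc\bigl(H^j(C,N)/\tors\bigr),\qquad t_j(N)=|H^j(C,N)_\tors|.$$

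\begin{lemma}\label{lemma-covolumes}
Let $r$ be the rank of $N^G$, and put
$$d=\disc N^G,\qquad a=\frac{|G|^r}{|\Hh^0(G,N)|},\qquad b=\frac{|G|^r}{|P(N)|}.$$
Then $v_0(N)=d$, $v_1(N)=d^2/b^2$ and $v_2(N)=d/a^2$. Moreover,
\begin{equation}\label{eqn-alternating}
\frac{v_0(N)v_2(N)}{v_1(N)}=c(N)^2\quad\text{ and }\quad\frac{t_2(N)}{t_1(N)}=c(N).
\end{equation}
\end{lemma}

\begin{proof}
The formula for $v_0$ is clear.

The group $H^2(\Pi,N)$ is the group of coinvariants $N_G$. Its image in $N_\R^G$ is $\frac1{|G|}\nu N$, where $\nu=\sum_{\gamma\in G}\gamma$. Since $\nu N$ has index $|\Hh^0(G,N)|$ in $N^G$, this image contains $N^G$ with index $a$. Hence $v_2=d/a^2$.

For $v_1$, consider the inflation--restriction sequence
$$0\to H^1(G,N)\to H^1(\Pi,N)\to\Hom(\Pi_0,N^G).$$
Its last term is torsion-free, so $H^1(\Pi,N)_\tors=H^1(G,N)$. The quotient $N'=N/N^G$ is a lattice without invariants, and the same sequence for $N'$ shows that $H^1(\Pi,N')=H^1(G,N')$. This group is finite, so it maps to zero in the torsion-free group $H^2(\Pi,N^G)$. We obtain an exact sequence
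$$0\to H^1(C,\Z)\otimes N^G\to H^1(\Pi,N)\to H^1(G,N')\to0.$$
The lattice on the left has discriminant $d^2$, and its index in $H^1(\Pi,N)/\tors$ is $|H^1(G,N')|/|H^1(G,N)|$. On the other hand, $H^1(G,N^G)=0$, so there is an exact sequence
$$0\to H^1(G,N)\to H^1(G,N')\to H^2(G,N^G)\to P(N)\to0.$$
As $|H^2(G,N^G)|=|G|^r$, the index is
\begin{equation}\label{eqn-index}
|H^1(\Pi,N')|/t_1(N)=b.
\end{equation}
Thus $v_1=d^2/b^2$. Since $b/a=c(N)$, the first identity in \eqref{eqn-alternating} follows.

For the second identity we first show that $|H^1(\Pi,N')|=|H^2(\Pi,N')|$. Consider finitely generated $G$-modules $Q$ with $(Q\otimes\mathbb{Q})^G=0$. The number $\prod_j|H^j(\Pi,Q)|^{(-1)^j}$ is multiplicative in short exact sequences of such modules. It equals $1$ for finite $Q$, since the cohomology is computed by a complex $Q\to Q^2\to Q$. It therefore depends only on $Q\otimes\mathbb{Q}$, and it suffices to treat a lattice in a non-trivial irreducible rational representation. There $\Pi$ acts through a finite cyclic group, so $\Pi$ has a basis one of whose elements acts trivially. The K\"unneth formula for the corresponding circle then gives the value $1$. As $H^0(\Pi,N')=0$, the claim follows.

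Finally, the exact sequence $0\to N^G\to N_G\to N'_G\to0$ gives $|H^2(\Pi,N')|=a\,t_2(N)$. Comparing with \eqref{eqn-index} we get $a\,t_2(N)=b\,t_1(N)$.
\end{proof}

\subsection{Split torus bundles}

Let $L$ be a $G$-lattice and let $T=L_\R/L$. We have a bundle of real tori
$$f\colon W_L=(T\times F)/G\to C,\qquad R^if_*\Z=N_i:=\wedge^iL^\vee.$$

\begin{defn}\label{defn-split}
The bundle $W_L$ is \emph{split} if $Rf_*\Z\simeq\bigoplus_iN_i[-i]$ in the derived category of sheaves of abelian groups on $C$.
\end{defn}

Such an isomorphism can always be adjusted to induce the identity on cohomology sheaves, and we assume this done. The truncation of $Rf_*\Z$ to degrees $i-1$ and $i$ is classified by an element
$$\kappa_i\in\Ext^2_C(N_i,N_{i-1})=H^2(\Pi,\Hom(N_i,N_{i-1})).$$
These are essentially the characteristic classes of Charlap and Vasquez \cite{CV}, to whom the observation that they are $2$-torsion is also due.

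\begin{lemma}\label{lemma-split}
Each $\kappa_i$ is inflated from an element of $H^2(G,\Hom(N_i,N_{i-1}))$ which is killed by $2$. The bundle $W_L$ is split if and only if all $\kappa_i$ vanish. In particular, it is split whenever $|G|$ is odd.
\end{lemma}

\begin{proof}
The complex $Rf_*\Z$ is associated to the cochain complex of $T$, viewed as a complex of $\Z[G]$-modules. So $\kappa_i$ is inflated from the analogous class for $G$. The automorphism $-1$ of $T$ commutes with $G$ and acts on $N_i$ by $(-1)^i$. Hence that class equals its own negative.

If $W_L$ is split, then clearly all $\kappa_i$ vanish. Conversely, assume by induction that the truncation of $Rf_*\Z$ to degrees $<i$ is $\bigoplus_{l<i}N_l[-l]$. The truncation to degrees $\leq i$ is then classified by an element of $\bigoplus_{l<i}\Ext_C^{i-l+1}(N_i,N_l)$. As $N_i$ is a local system of lattices, we have $\Ext^s_C(N_i,N_l)=H^s(C,\Hom(N_i,N_l))$, which is zero for $s\geq3$. The only remaining component is $\kappa_i$.
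\end{proof}

Give $T$ a $G$-invariant flat metric of volume $1$. The product metric on $T\times F$ descends to a flat metric of volume $1$ on $W_L$, and each $N_i$ acquires a Euclidean metric. We define $d_k(W_L)$ as in \eqref{eqn-B}.

\begin{lemma}\label{lemma-leray}
If $W_L$ is split, then
$$d_k(W_L)=\prod_{i+j=k}v_j(N_i)\quad\text{ and }\quad|H^k(W_L,\Z)_\tors|=\prod_{i+j=k}t_j(N_i).$$
\end{lemma}

\begin{proof}
The splitting gives a decomposition $H^k(W_L,\Z)=\bigoplus_{i+j=k}H^j(C,N_i)$ which splits the Leray filtration. This proves the second formula.

The harmonic forms on $W_L$ are the $G$-invariant constant forms on $T\times F$. They give a second splitting of the real Leray filtration,
$$H^k(W_L,\R)=\bigoplus_{i+j=k}H^j(C,\R)\otimes(N_i)_\R^G.$$
This one is orthogonal, and the $L^2$ metric on each summand is the metric used to define $v_j(N_i)$. Two splittings of one filtration differ by a unipotent linear map, and such a map does not change the discriminant of a lattice.
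\end{proof}

\subsection{The ratio of the BCOV invariants}

Let now $A=V/L$ be an abelian variety of dimension $m$. Suppose $G$ acts on it by group automorphisms with $\det_{\mathbb{C}}(\gamma|V)=1$ for all $\gamma\in G$. Let $G$ act on the dual abelian variety $\hat A$ by the inverses of the dual automorphisms. Put
$$X=(A\times F)/G=W_L,\qquad Y=(\hat A\times F)/G=W_{L^\vee}.$$

Choose a $G$-invariant flat K\"ahler metric of volume $1$ on $A$. It identifies the tangent space of $\hat A$ with $V$ as a complex representation of $G$. The dual metric on $\hat A$ is again flat, K\"ahler, invariant and of volume $1$.

The action of $G$ on $F$ is free, so $X$ and $Y$ are smooth and projective. Their canonical bundles are trivial by the condition on determinants. Their Hodge numbers agree, as they depend only on the representation $V$. Finally, $X\to C$ is an abelian scheme and $Y\to C$ is its dual, so by Theorem \ref{theorem-mukai}
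\begin{equation}\label{eqn-equivalence}
D(X)\simeq D(Y).
\end{equation}
We equip $X$ and $Y$ with the flat metrics just chosen and drop these from the notation.

\begin{prps}\label{prps-analytic}
We have $\mathcal{A}(X)=\mathcal{A}(Y)=1$ and $\mathcal{T}(X)=\mathcal{T}(Y)$.
\end{prps}

\begin{proof}
The Chern forms of a flat metric vanish, whence the first claim.

Let $\mathcal{E}^{p,q}_\lambda$ be the $\lambda$-eigenspace of $\Delta^{p,q}$ on $X$. By definition $\log\mathcal{T}(X)=-\zeta'(0)$, where
$$\zeta(s)=\sum_{\lambda>0}\mu_\lambda\lambda^{-s},\qquad
\mu_\lambda=\sum_{p,q}(-1)^{p+q}pq\,\dim\mathcal{E}^{p,q}_\lambda.$$
Let $U=V^*\oplus\mathbb{C}$ be the space of holomorphic $1$-forms on $A\times F$, and write $\mathcal{E}_\lambda(-)$ for the $\lambda$-eigenspace on functions. Then
$$\mathcal{E}^{p,q}_\lambda=\bigl(\mathcal{E}_\lambda(A\times F)\otimes\wedge^pU\otimes\wedge^q\overline{U}\bigr)^G.$$
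For $\gamma\in G$ we have
$$\sum_p(-1)^pp\,\tr(\gamma|\wedge^pU)
=\frac{d}{dy}\Big|_{y=1}(1-y)\det(1-y\gamma|V^*)=-\det(1-\gamma|V^*).$$
The squared absolute value of this number is $\det(1-\gamma|L)$. Therefore
$$\mu_\lambda=\frac1{|G|}\sum_{\gamma\in G}\det(1-\gamma|L)\,\tr\bigl(\gamma\,|\,\mathcal{E}_\lambda(A\times F)\bigr).$$

The space $\mathcal{E}_\lambda(A\times F)$ has a basis consisting of products of a character of $A$ and a character of $F$. If $\det(1-\gamma|L)\neq0$, then $\gamma$ moves every non-trivial character of $A$, and only the functions pulled back from $F$ contribute to the trace. Hence
\begin{equation}\label{eqn-multiplicity}
\mu_\lambda=\frac1{|G|}\sum_{\gamma\in G}\det(1-\gamma|L)\,\tr\bigl(\gamma\,|\,\mathcal{E}_\lambda(F)\bigr).
\end{equation}
The real representations $L_\R$ and $L^\vee_\R$ are isomorphic, so \eqref{eqn-multiplicity} is the same for $X$ and for $Y$.
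\end{proof}

\begin{theorem}\label{theorem-ratio}
Suppose that $X=W_L$ and $Y=W_{L^\vee}$ are both split, and let $N_i=H^i(A,\Z)$. Then
$$\frac{\tau(X)}{\tau(Y)}=\prod_{i=0}^{2m}c(N_i)^{2(-1)^i(i-m)}
\quad\text{ and }\quad\tau^\natural(X)=\tau^\natural(Y).$$
\end{theorem}

\begin{proof}
A generator of $\wedge^{2m}L^\vee$ is $G$-invariant and has norm $1$. Contraction with it is therefore a $G$-equivariant isometry
$$H^{2m-i}(\hat A,\Z)=\wedge^{2m-i}L\xrightarrow{\ \sim\ }\wedge^iL^\vee=N_i.$$
Applying Lemma \ref{lemma-leray} to $X$ and to $Y$, we find
\begin{align*}
\log\mathcal{B}(X)&=-\tfrac12\sum_{i,j}(-1)^{i+j}(i+j)\log v_j(N_i),\\
\log\mathcal{B}(Y)&=-\tfrac12\sum_{i,j}(-1)^{i+j}(2m-i+j)\log v_j(N_i).
\end{align*}
By Proposition \ref{prps-analytic} we have $\tau(X)/\tau(Y)=\mathcal{B}(Y)/\mathcal{B}(X)$. Thus
\begin{equation}\label{eqn-log-ratio}
\log\frac{\tau(X)}{\tau(Y)}=\sum_i(-1)^i(i-m)\sum_j(-1)^j\log v_j(N_i).
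\end{equation}
The inner sum is $2\log c(N_i)$ by \eqref{eqn-alternating}. This proves the first assertion.

Passing from $\tau$ to $\tau^\natural$ replaces $d_k$ by $d_k/|H^k_\tors|^2$ in \eqref{eqn-B}. By Lemma \ref{lemma-leray} it therefore replaces $v_j(N_i)$ by $v_j(N_i)/t_j(N_i)^2$ in \eqref{eqn-log-ratio}. Since $t_0=1$, the two identities in \eqref{eqn-alternating} show that every inner sum then vanishes.
\end{proof}

\section{The counterexample}\label{section-example}

In this section $G=(\Z/2)^2$, acting on $F$ by translations by $2$-torsion points.

\subsection{Two lattices}

Each of $I_\R$ and $J_\R$ is the sum of the three non-trivial characters of $G$. So $I$ and $J$ have no invariants and have trivial determinant. In particular,
\begin{equation}\label{eqn-wedge}
\wedge^2I\simeq J,\qquad\wedge^2J\simeq I.
\end{equation}
The K\"unneth formula gives
\begin{equation}\label{eqn-klein}
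H^2(G,\Z)=(\Z/2)^2,\qquad H^3(G,\Z)=\Z/2,\qquad H^4(G,\Z)=(\Z/2)^3.
\end{equation}

\begin{lemma}\label{lemma-tensor-squares}
We have $c(I\otimes I)=2$ and $c(J\otimes J)=\frac12$. For $N$ equal to either of these two lattices, $P(N)$ consists of all the elements of $H^2(G,N)$ killed by $2$.
\end{lemma}

\begin{proof}
By \eqref{eqn-shift} we have
$$\Hh^0(G,I\otimes I)\simeq\Hh^{-2}(G,\Z)=G,\qquad H^2(G,I\otimes I)\simeq\Hh^0(G,\Z)=\Z/4.$$
These isomorphisms identify $P(I\otimes I)$ with the image of the pairing \eqref{eqn-tate}. The image is non-zero and killed by $2$, so it is $2\Z/4\Z$. Hence $c(I\otimes I)=4/2$.

Similarly,
$$\Hh^0(G,J\otimes J)\simeq H^2(G,\Z),\qquad H^2(G,J\otimes J)\simeq H^4(G,\Z),$$
and $P(J\otimes J)$ is spanned by the products of two classes in $H^2(G,\Z)$. Write $H^\bullet(G,\mathbb{F}_2)=\mathbb{F}_2[x,y]$. The integral Bocksteins of $x$ and $y$ lie in $H^2(G,\Z)$ and reduce to $x^2$ and $y^2$. Their products reduce to the linearly independent classes $x^4$, $x^2y^2$ and $y^4$. By \eqref{eqn-klein} these products span $H^4(G,\Z)$. Hence $c(J\otimes J)=4/8$.
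\end{proof}

\begin{prps}\label{prps-split}
Let $M$ be $I$ or $J$. Then $W_M$ and $W_{M\oplus M}$ are split.
\end{prps}

\begin{proof}
The map $f\colon W_M\to C$ is an oriented bundle of $3$-tori with a zero section. Restriction to the section is a left inverse of $\Z\to Rf_*\Z$. The Gysin map of the section is a right inverse of $Rf_*\Z\to\Z[-3]$. Hence $\kappa_1=\kappa_3=0$.

By \eqref{eqn-wedge} the class $\kappa_2$ has coefficients in
$$N=\Hom(\wedge^2M^\vee,M^\vee)\simeq M^\vee\otimes M^\vee.$$
By Lemmas \ref{lemma-split} and \ref{lemma-tensor-squares} it is inflated from an element of $P(N)$. It therefore lies in the image of the composition
$$H^2(G,N^G)\to H^2(\Pi,N^G)\to H^2(\Pi,N).$$
The first map goes from a finite group to a torsion-free one, so it is zero. Thus $\kappa_2=0$, and $W_M$ is split by Lemma \ref{lemma-split}.

We have $W_{M\oplus M}=W_M\times_CW_M$. By the K\"unneth formula the derived direct image of $\Z$ from this space is $Rf_*\Z\otimes^{\mathbf{L}}Rf_*\Z$. This is a direct sum of shifted local systems of lattices, because each factor is.
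\end{proof}

\subsection{The fourfolds}

\begin{theorem}\label{theorem-main}
Let $E$ and $F$ be elliptic curves, and let
$$X=\bigl((E\otimes_\Z I)\times F\bigr)/G,\qquad Y=\bigl((E\otimes_\Z J)\times F\bigr)/G.$$
Then $X$ and $Y$ are Calabi--Yau fourfolds with the same Hodge numbers, $D(X)\simeq D(Y)$, and $\tau(X)=16\,\tau(Y)$.
\end{theorem}

\begin{proof}
Take $A=E\otimes_\Z I$ in Section \ref{section-dual}. It has dimension $m=3$, and $G$ acts on its tangent space $I\otimes\mathbb{C}$ with determinant $1$. Since $\hat E\simeq E$, we have $\hat A\simeq E\otimes_\Z J$ equivariantly. So $X$ and $Y$ are Calabi--Yau fourfolds with the same Hodge numbers, and they are derived equivalent by \eqref{eqn-equivalence}.

As $G$-lattices, $L\simeq I\oplus I$ and $L^\vee\simeq J\oplus J$. By Proposition \ref{prps-split} both fibrations are split, so Theorem \ref{theorem-ratio} applies. Using \eqref{eqn-wedge} we find $N_0=N_6=\Z$ and
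\begin{equation}\label{eqn-N}
\begin{gathered}
N_1=J^{\oplus2},\qquad N_2=I^{\oplus2}\oplus(J\otimes J),\qquad N_3=\Z^{\oplus2}\oplus(I\otimes J)^{\oplus2},\\
N_4=J^{\oplus2}\oplus(I\otimes I),\qquad N_5=I^{\oplus2}.
\end{gathered}
\end{equation}
By \eqref{eqn-c-properties} we have $c(N_i)=1$ for $i=0,1,5,6$, while $c(N_3)$ enters the formula with exponent zero. By Lemma \ref{lemma-tensor-squares} we have $c(N_2)=\frac12$ and $c(N_4)=2$. Therefore
$$\frac{\tau(X)}{\tau(Y)}=c(N_2)^{-2}\,c(N_4)^{2}=16.$$
\end{proof}

In agreement with \cite{FZ}, the fourfolds are not birational. Indeed, $I_G=(\Z/2)^2$ and $J_G=\Z/4$, so
$$H_1(X,\Z)=\Z^2\oplus(\Z/2)^4,\qquad H_1(Y,\Z)=\Z^2\oplus(\Z/4)^2.$$

\subsection{Higher dimensions}

\begin{cor}\label{cor-products}
Let $X$ and $Y$ be as in Theorem \ref{theorem-main}, and let $Z$ be a Calabi--Yau manifold with topological Euler characteristic $\chi(Z)$. Then
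$$D(X\times Z)\simeq D(Y\times Z)\quad\text{ and }\quad\tau(X\times Z)=16^{\chi(Z)}\,\tau(Y\times Z).$$
In particular, the BCOV invariant is not a derived invariant in any dimension $n\geq6$.
\end{cor}

\begin{proof}
The equivalence is Theorem \ref{theorem-mukai} over the base $C\times Z$. Fix a K\"ahler metric on $Z$ and use the product metrics. Their top Chern forms vanish, so $\mathcal{A}=1$ for both products.

For a compact K\"ahler manifold put
$$h_\lambda(u,w)=\sum_{p,q}(-u)^p(-w)^q\dim\mathcal{E}_\lambda^{p,q},\quad\text{ so that }\quad\mu_\lambda=(\partial_u\partial_wh_\lambda)(1,1).$$
For $\lambda>0$ both $\partial$ and $\bar\partial$ are exact on the $\lambda$-eigenspace. Hence $h_\lambda$ is divisible by $(1-u)(1-w)$. On a product the eigenvalues add and these polynomials multiply. A pair of non-zero eigenvalues therefore contributes nothing. A non-zero eigenvalue $\lambda$ of one factor, paired with the zero eigenvalue of the other, contributes $\mu_\lambda$ times the Euler characteristic of the other. Thus
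$$\mathcal{T}(X\times Z)=\mathcal{T}(X)^{\chi(Z)}\,\mathcal{T}(Z)^{\chi(X)}=\mathcal{T}(Y\times Z),$$
where the second equality holds by Proposition \ref{prps-analytic}.

Modulo torsion the K\"unneth map is an isometric isomorphism of lattices, so
$$d_k(X\times Z)=\prod_{i+j=k}d_i(X)^{b_j(Z)}\,d_j(Z)^{b_i(X)}.$$
The factors $d_j(Z)^{b_i(X)}$ are the same for $X$ and for $Y$. Put $\delta_i=\log d_i(Y)-\log d_i(X)$. By \eqref{eqn-poincare} we have $\sum_i(-1)^i\delta_i=0$, and hence
$$\log\frac{\mathcal{B}(Y\times Z)}{\mathcal{B}(X\times Z)}
=-\tfrac12\sum_{i,j}(-1)^{i+j}(i+j)\,b_j(Z)\,\delta_i
=\chi(Z)\log\frac{\mathcal{B}(Y)}{\mathcal{B}(X)}=\chi(Z)\log16.$$

For the last assertion let $e=n-2\geq4$ and let $Z\subset\mathbb{P}^{e-1}$ be a smooth hypersurface of degree $e$. It has dimension $n-4$, and
$$\chi(Z)=e+\frac{(1-e)^e-1}{e}\neq0.$$
\end{proof}

\appendix
\section{The individual values}

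We compute the invariants of the fourfolds of Theorem \ref{theorem-main} separately, in the normalisation of \S\ref{section-bcov}.

Every element of $G$ fixes a non-zero vector of $L$. By \eqref{eqn-multiplicity} all $\mu_\lambda$ vanish, so $\mathcal{T}=1$. By \eqref{eqn-poincare} we then have
$$\tau^{-1}=\mathcal{B}=d_0^4\,d_1^{-3}\,d_2^2\,d_3^{-1}.$$
Write $a(N)$ and $b(N)$ for the indices in Lemma \ref{lemma-covolumes}. That lemma and Lemma \ref{lemma-leray} give, for $X$,
$$d_0=d_1=1,\qquad d_2=\disc N_2^G,\qquad d_3=\frac{(\disc N_2^G)^2}{b(N_2)^2}\,\disc N_3^G.$$
Hence $\tau(X)=\disc N_3^G/b(N_2)^2$. The same holds for $Y$ with $N_4$ in place of $N_2$.

The $G$-lattice $N_3$ is isometric to its dual, and $N_3^G$ is dual to $(N_3^\vee)_G/\tors$. So $v_0(N_3)v_2(N_3)=1$, that is, $\disc N_3^G=a(N_3)$. By \eqref{eqn-N} and \eqref{eqn-shift} the lattice $N_3^G$ has rank $8$ and $\Hh^0(G,N_3)=(\Z/4)^4$. Thus $\disc N_3^G=2^8$. The lattices $N_2^G$ and $N_4^G$ have rank $3$, so Lemma \ref{lemma-tensor-squares} gives $b(N_2)=2^3$ and $b(N_4)=2^5$. We conclude that
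$$\tau(X)=4,\qquad\tau(Y)=\tfrac14.$$

For the torsion we use $t_1(N)=|H^1(G,N)|$, from the proof of Lemma \ref{lemma-covolumes}, and $t_2(N)=t_1(N^\vee)$, which follows from Poincar\'e duality on $C$. With \eqref{eqn-shift}, \eqref{eqn-klein} and \eqref{eqn-N} this gives:
$$\begin{array}{c|cccccc}
k&2&3&4&5&6&7\\ \hline
\log_2|H^k(X,\Z)_\tors|&4&9&4&4&9&4\\
\log_2|H^k(Y,\Z)_\tors|&4&8&5&5&8&4
\end{array}$$
There is no torsion in the other degrees. The correction factor in \eqref{eqn-natural} is therefore $2^{-3}$ for $X$ and $2$ for $Y$. So $\tau^\natural(X)=\tau^\natural(Y)=\frac12$, in accordance with Theorem \ref{theorem-ratio}.

\end{document}
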